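\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\H{{\mathcal H}}
\def\G{{\mathcal G}}
\def\P{{\mathcal P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\htop{h_{top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\seg}[1]{\langle #1\rangle}

\begin{document}
\title[Potentials of bounded variation with arbitrary range]
{Equilibrium states for interval maps: potentials of bounded variation with arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a mixing smooth interval map whose periodic points are hyperbolically repelling, every Lipschitz potential has a unique equilibrium state, with exponential tails and analytic pressure. The same holds for every H\"older potential of bounded variation. Nothing is assumed about the range of the potential or about the critical orbits. The main step is to show that, for any mixing piecewise monotone continuous map and any continuous potential of bounded variation, an ergodic equilibrium state of zero entropy is carried by a periodic orbit. H\"older continuity alone is not enough: Fibonacci maps of every critical order $\ell>2$ have H\"older potentials with a freezing phase transition. This solves a problem of Li and Rivera-Letelier.
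\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f:I\to I$ be a continuous map of a compact interval. The \emph{pressure} of a potential $\phi:I\to\R$ is
\[
P(\phi):=\sup_\mu\Big\{h_\mu(f)+\int\phi\,d\mu\Big\},
\]
where $\mu$ runs over the invariant Borel probability measures. A measure attaining the supremum is an \emph{equilibrium state}. For mixing uniformly expanding maps, a regular potential has exactly one equilibrium state, however large the potential is. For maps with critical points, the available theorems ask in addition either that the potential be small in some sense, or that the map have some expansion along its critical orbits. In this paper we show that for Lipschitz potentials neither assumption is needed.

We call $f$ \emph{piecewise monotone} if it is continuous and $I$ is a finite union of intervals on which $f$ is strictly monotone. Let $\G$ be the class of topologically mixing interval maps that have a H\"older continuous derivative, finitely many critical points, and only hyperbolically repelling periodic points. Let $\H\subset\G$ consist of those maps that are $C^2$ and have non-flat critical points. We write $\phi_n:=\sum_{k=0}^{n-1}\phi\circ f^k$, and $\phi\in BV$ if the total variation $\|\phi\|_{BV}$ is finite.

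\subsection{Bounded Range and Hyperbolic Potentials}

Hofbauer and Keller \cite{HK} constructed equilibrium states for potentials in $BV$ under the \emph{bounded range} condition
\begin{equation}\label{eq:range}
\sup\phi-\inf\phi<\htop(f).
\end{equation}
Our starting point is the following result, \cite[Theorem 4]{BT}. Here $V_n(\phi)$ is the largest oscillation of $\phi$ on an interval of monotonicity of $f^n$. Inducing schemes are recalled in Section~\ref{sec:tail}.

\begin{theorem}[Bruin and Todd]\label{thm:BT}
Let $f\in\H$. Assume that $\phi$ satisfies \eqref{eq:range}, that $V_n(\phi)\to0$, and that $\phi$ induces potentials of summable variations on the inducing schemes coming from first returns in the Hofbauer tower. Then $\phi$ has a unique equilibrium state, and this measure lifts to an inducing scheme with exponential tails.
\end{theorem}

A continuous potential is \emph{hyperbolic} if $\sup\frac1n\phi_n<P(\phi)$ for some $n$. Equivalently (see \cite[Proposition 3.1]{IR}),
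\begin{equation}\label{eq:hyp}
\int\phi\,d\mu<P(\phi)\quad\text{for every ergodic invariant probability }\mu.
\end{equation}
Condition \eqref{eq:range} implies hyperbolicity. Denker, Keller and Urba\'nski \cite{DKU} showed that for a transitive piecewise monotone map, a continuous $\phi\in BV$ with $\sup\phi<P(\phi)$ has at most one equilibrium state. For H\"older potentials, the next result is \cite[Theorems A and B]{LR1}.

\begin{theorem}[Li and Rivera-Letelier]\label{thm:LR1}
Let $f\in\G$ and let $\phi$ be H\"older and hyperbolic. Then $\phi$ has a unique equilibrium state $\mu_\phi$. It has positive entropy and exponential decay of correlations for H\"older observables. It has a bounded density with respect to a non-atomic probability $\nu$ satisfying $\nu(fA)=\int_Ae^{P(\phi)-\phi}\,d\nu$ whenever $f|_A$ is injective. For each H\"older $\chi$, the function $t\mapsto P(\phi+t\chi)$ is real analytic near $0$.
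\end{theorem}

(The density is bounded because it is the leading eigenfunction of the transfer operator on one of Keller's spaces \cite{Ke}.) A recent approach to uniqueness through specification \cite{KLi} also assumes hyperbolicity.

\subsection{Conditions on the Map that Imply Hyperbolicity}

It remains to decide which potentials are hyperbolic. Buzzi \cite{Bu} treated potentials that are H\"older in the symbolic metric. For a smooth map this class need not contain the smooth functions, unless the map is topologically Collet--Eckmann. For the usual metric, the strongest result we know is \cite[Theorem A]{LR2}.

\begin{theorem}[Li and Rivera-Letelier]\label{thm:LR2}
Let $f\in\H$ be smooth, and suppose that
\begin{equation}\label{eq:growth}
|Df^n(v)|\to\infty\quad\text{for every critical value }v.
\end{equation}
Then every H\"older potential is hyperbolic.
\end{theorem}

More generally, \cite{LR2} covers $\alpha$-H\"older potentials when the pull-backs of small intervals shrink like $n^{-\beta}$ with $\alpha\beta>1$. Without such assumptions, the difficulty lies in the invariant measures of zero Lyapunov exponent, see \cite{IR,HLi}.

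\subsection{Main Results}

Our main theorem has the conclusions of Theorem~\ref{thm:BT}, but it assumes neither \eqref{eq:range}, nor summable variations of induced potentials, nor \eqref{eq:growth}.

\begin{theorem}\label{thm:main}
Let $f\in\G$ and let $\phi$ be a H\"older potential of bounded variation, for instance any Lipschitz potential. Then
\begin{itemize}
\item[(a)] $\phi$ is hyperbolic and has a unique equilibrium state $\mu_\phi$, which has positive entropy and exponential decay of correlations for H\"older observables;
\item[(b)] $\mu_\phi$ is compatible with an inducing scheme $(X,F,\tau)$, and its lift $\mu_F$ has exponentially small tails $\mu_F(\tau>n)$;
\item[(c)] for every H\"older $\chi\in BV$, the function $t\mapsto P(\phi+t\chi)$ is real analytic on the whole of $\R$.
\end{itemize}
\end{theorem}

The new ingredient is the following theorem, in which the map need not be differentiable.

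\begin{theorem}\label{thm:nonatomic}
Let $f$ be piecewise monotone and topologically mixing, and let $\phi\in BV$ be continuous. Then $\int\phi\,d\mu<P(\phi)$ for every non-atomic ergodic invariant probability $\mu$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
For $f$ and $\phi$ as in Theorem~\ref{thm:nonatomic}, exactly one of the following holds:
\begin{itemize}
\item[(i)] some periodic orbit carries an equilibrium state;
\item[(ii)] $\phi$ is hyperbolic and has a unique equilibrium state.
\end{itemize}
\end{corollary}

The examples used in \cite{Ho,HK,BT} to show the importance of \eqref{eq:range} all have an equilibrium state on a fixed point. Corollary~\ref{cor:dichotomy} says that, for continuous potentials in $BV$, periodic orbits are the only obstruction.

Theorems~\ref{thm:BT} and \ref{thm:LR2} allow some potentials of unbounded variation, and Theorem~\ref{thm:main} does not cover these. The next result shows that it cannot be extended to all H\"older potentials, even for polynomials.

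\begin{theorem}\label{thm:fib}
Let $\ell>2$, let $f(x)=|x|^\ell+c_1$ be a Fibonacci map restricted to its core $[f(0),f^2(0)]$, and let $K=\omega(0)$. Then $f\in\H$, and for every small enough $\alpha>0$ there is $t_0$ such that
\[
P\big(-t\dist(\cdot,K)^\alpha\big)=0\quad\text{for all }t\ge t_0.
\]
In particular these potentials are not hyperbolic, and the pressure is not an analytic function of $t\in\R$.
\end{theorem}

This solves the problem posed in \cite[\S1.1]{LR2}, which asks for such a potential when $\ell$ is large. The statement is false for $\ell=2$, where \eqref{eq:growth} holds by \cite{LM}. Finally, in the class $\G$ no H\"older exponent below $1$ can replace the Lipschitz condition.

\begin{proposition}\label{prop:denjoy}
For each $\alpha\in(0,1)$ there are a $C^{1+\alpha}$ map $f\in\G$ with quadratic critical points and an $\alpha$-H\"older potential that has two distinct non-atomic equilibrium states of zero entropy.
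\end{proposition}

We do not know whether such examples exist in $\H$ for $\alpha$ close to $1$.

To prove Theorem~\ref{thm:nonatomic} we measure intervals by a length in which $f$ has slope proportional to $e^{-\phi}$. The theorem then says that non-atomic measures have positive Lyapunov exponent for this length. In that form it is related to Ma\~n\'e's theorem \cite{Ma}, and to Homburg's version of it for piecewise smooth unimodal maps with nowhere vanishing derivative \cite{Hom}. Here there may be several turning points, and the length may have atoms. We choose $k$ independent $\mu$-random points and consider the product of the lengths of the gaps between them. Its logarithm is a stationary process, and the distortion in one iterate is bounded independently of $k$. This restricts how the gaps can overlap under $f$, and we show that the restriction contradicts mixing. The idea of treating all gaps of a finite set at once is suggested by the work of Martens and Tresser \cite{MT} on cycles of piecewise affine maps.

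Section~\ref{sec:length} constructs the length, and Section~\ref{sec:nonatomic} proves Theorem~\ref{thm:nonatomic}. Section~\ref{sec:tail} gives tail estimates for all hyperbolic H\"older potentials. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the examples are in Section~\ref{sec:examples}.

\section{Conformal Lengths}\label{sec:length}

In this section and the next, $I=[0,1]$, the map $f$ is piecewise monotone and topologically mixing with $d\ge1$ turning points, and $\phi\in BV$ is continuous. We write $\seg{a,b}$ for the closed interval with endpoints $a$ and $b$ in either order, and $|A|$ for Euclidean length.

\subsection{Laps and Pressure}

A mixing piecewise monotone map is \emph{exact}: every non-degenerate interval is mapped onto $I$ by some iterate, see \cite[Chapter 2]{Rt}. By compactness, one iterate serves for all intervals of length at least $\eps$. Hence for each $\eps>0$ there is $\delta>0$ such that, for all intervals $A$ and all $n\ge0$,
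\begin{equation}\label{eq:shrink}
|f^nA|<\delta\quad\text{implies}\quad|A|<\eps.
\end{equation}
Let $\P_n$ be the set of \emph{laps of order $n$}, that is, of maximal closed intervals on which $f^n$ is monotone. By exactness their lengths tend to $0$ uniformly. So $f$ is a continuous, at most two-to-one factor of the subshift whose words are the itineraries of laps. Such a factor map preserves entropy. The theory of subshifts therefore shows that every continuous potential $\phi$ has an equilibrium state, and that
\begin{equation}\label{eq:laps}
P(\phi)=\lim_{n\to\infty}\frac1n\log\sum_{Z\in\P_n}\sup_Ze^{\phi_n}.
\end{equation}
Moreover, for $Z\in\P_n$ the oscillations of $\phi$ on $Z,fZ,\dots,f^{n-1}Z$ add up to $o(n)$, uniformly in $Z$.

\subsection{Construction of the Length}

A \emph{length} is a function $m[a,b]=u(b)-u(a)$ on the closed subintervals of $I$, where $u:I\to[0,1]$ is strictly increasing. We do not require $u$ to be continuous. The following is a weighted form of Parry's construction \cite{Pa}, and a variant of the conformal measures of \cite{HK}.

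\begin{lemma}\label{lem:length}
There are a number $p\le P(\phi)$ and a length $m$ such that $\psi:=\phi-p$ satisfies
\begin{align}
m(fA)&\le e^{-\inf_A\psi}\,m(A),\label{eq:up}\\
m(fA)&\ge 2^{-q}e^{-\sup_A\psi}\,m(A)\label{eq:low}
\end{align}
for every closed interval $A$, where $q$ is the number of turning points in the interior of $A$.
\end{lemma}

\begin{proof}
The non-decreasing functions $u:I\to[0,1]$ with $u(0)=0$ and $u(1)=1$ form a convex set, compact in the topology of pointwise convergence. Using Riemann--Stieltjes integrals, put
\[
\mathcal Tu(x):=\sum_{Z\in\P_1}\Big|\int_{Z\cap[0,x]}e^\phi\,d(u\circ f)\Big|.
\]
The Riemann sums converge uniformly in $u$, so $\mathcal Tu(x)$ depends continuously on $u$. As $f$ is onto, $\mathcal Tu(1)\ge e^{\inf\phi}$. By the Schauder--Tychonoff theorem, $u\mapsto\mathcal Tu/\mathcal Tu(1)$ has a fixed point, say $\mathcal Tu=e^pu$. Put $m[a,b]:=u(b)-u(a)$.

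The fixed point equation gives \eqref{eq:up} and \eqref{eq:low} when $q=0$. In general, cut $A$ at the turning points into $q+1\le2^q$ pieces. Summing over the pieces gives \eqref{eq:up}, and keeping the piece with largest $m$ gives \eqref{eq:low}. By \eqref{eq:up} and exactness, $m(A)>0$ for non-degenerate $A$, so $m$ is a length. Finally, \eqref{eq:low} gives $m(Z)\le e^{-np+o(n)}\sup_Ze^{\phi_n}$ for $Z\in\P_n$. Since $\sum_Zm(Z)=1$, \eqref{eq:laps} shows that $p\le P(\phi)$.
\end{proof}

We fix this $\psi$ and put $V:=\|\psi\|_{BV}$.

\subsection{Removing the Mass of an Invariant Set}

The jumps of $u$ are dealt with by the next lemma.

\begin{lemma}\label{lem:adapted}
Let $K\ne I$ be compact with $f(K)\subset K$, and let $U$ be a non-empty open interval whose closure is disjoint from $K$. Then there is a length $m'$ that satisfies \eqref{eq:up} for all $A$, satisfies \eqref{eq:low} for all $A$ disjoint from $U$, and is such that $(a,b)\mapsto m'\seg{a,b}$ is continuous on $K\times K$.
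\end{lemma}

\begin{proof}
The set $E:=\bigcup_{n\ge0}f^{-n}U$ is open, dense and disjoint from $K$. Let $m'(A)$ be the sum of $m(\overline B)$ over the components $B$ of $A\cap E$. This is additive in $A$, at most $m(A)$, and positive on non-degenerate intervals, so it is a length.

If $f$ is monotone on $A$, it maps the components of $A\cap f^{-1}E$ bijectively to those of $f(A)\cap E$. We have $A\cap f^{-1}E\subset A\cap E$, with equality if $A\cap U=\emptyset$. Applying Lemma~\ref{lem:length} to each component gives both inequalities for $q=0$, and the general case follows as before.

If $a,b\in K$, the components of $\seg{a,b}\cap E$ are components of $E$ of Euclidean length at most $|a-b|$. So $m'\seg{a,b}$ is bounded by a tail of a convergent series, and tends to $0$ uniformly as $|a-b|\to0$. Continuity follows by additivity.
\end{proof}

\section{Non-atomic Measures}\label{sec:nonatomic}

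Since $p\le P(\phi)$, Theorem~\ref{thm:nonatomic} follows from the next statement.

\begin{proposition}\label{prop:negative}
If $\mu$ is a non-atomic ergodic invariant probability, then $\int\psi\,d\mu<0$.
\end{proposition}

Let $K$ be the support of $\mu$. It has no isolated points, and $f(K)=K$. By exactness, either $K=I$ or $K$ is nowhere dense. If $K=I$, we let $m$ be the length of Lemma~\ref{lem:length}. Otherwise we fix an interval $U$ as in Lemma~\ref{lem:adapted}, and throughout this section $m$ denotes the length given by that lemma.

\subsection{Products of Gaps}

Let $Y=\{x_1<\dots<x_k\}$ be a finite set on which $f$ is injective. Put $A_i:=[x_i,x_{i+1}]$ and
\[
\Omega(Y):=\prod_{i=1}^{k-1}m(A_i),\qquad
\Gamma(Y):=\frac1{\Omega(fY)}\prod_{i=1}^{k-1}m(fA_i).
\]
Thus $\Gamma(Y)$ compares the images of the gaps of $Y$ with the gaps of $fY$. We regard the $A_i$ as the edges of a path with vertex set $Y$.

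\begin{lemma}\label{lem:tree}
Suppose that deleting the edges $A_i$, $i\in\mathcal D$, from this path and adding edges $\{a,b\}\in\mathcal E$ produces a tree with vertex set $Y$. Then
\[
\Gamma(Y)\ge\prod_{i\in\mathcal D}m(fA_i)\Big/\prod_{\{a,b\}\in\mathcal E}m\seg{fa,fb}.
\]
In particular $\Gamma(Y)\ge1$.
\end{lemma}

\begin{proof}
Give each edge $\{a,b\}$ of the tree the weight $m\seg{fa,fb}$. The $j$ gaps of $fY$ with largest $m$ cut $fY$ into $j+1$ blocks. As the tree is connected, at least $j$ of its edges have $fa$ and $fb$ in different blocks, and then $\seg{fa,fb}$ contains one of these $j$ gaps. So for each $j$, the $j$-th largest weight is at least the $m$-length of the $j$-th largest gap. Hence $\Omega(fY)$ is at most the product of the $k-1$ weights. An edge $A_i$ that was not deleted has weight at most $m(fA_i)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:random}
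Suppose that $\int\psi\,d\mu\ge0$. Then there are $M<\infty$ and finite sets $Y_k\subset K$, converging to $K$ in the Hausdorff metric, such that $Y_k$ contains no turning point, $f$ is injective on $Y_k$, and $\Gamma(Y_k)\le M$.
\end{lemma}

\begin{proof}
Let $Y$ consist of $k$ independent points with law $\mu$. As $\mu$ is invariant and non-atomic, almost surely every $f^nY$ has $k$ points and contains no turning point. The $A_i$ have disjoint interiors, so
\[
\sum_{i=1}^{k-1}\inf_{A_i}\psi\ge\sum_{x\in Y}\psi(x)-C_0,\qquad C_0:=V+\|\psi\|_\infty.
\]
Multiplying the inequalities \eqref{eq:up} for the $A_i$ gives
\[
w(Y):=\log\Gamma(Y)+\sum_{x\in Y}\psi(x)-C_0\le\log\Omega(Y)-\log\Omega(fY).
\]
The function $w$ is bounded below, and $f\times\dots\times f$ preserves $\mu^k$. The $n$-th Birkhoff average of $w$ is at most $\frac1n(\log\Omega(Y)-\log\Omega(f^nY))$, which tends to $0$ in probability. The ergodic theorem, applied to $\min(w,R)$ with $R\to\infty$, gives $\int w\,d\mu^k\le0$. Therefore
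\[
\int\log\Gamma\,d\mu^k\le C_0-k\int\psi\,d\mu\le C_0.
\]
Since $\log\Gamma\ge0$, we have $\Gamma(Y)\le M:=e^{2C_0+1}$ with probability at least $\frac12$, for every $k$. The Hausdorff distance from $Y$ to $K$ tends to $0$ in probability as $k\to\infty$, so the sets $Y_k$ exist.
\end{proof}

\subsection{Isolated Clusters}

Suppose that $K\ne I$. Let $\hat T\subset I$ be an open interval such that $K_0:=K\cap\hat T$ is compact and non-empty. Let $T$ be the convex hull of $K_0$; it is non-degenerate because $K$ has no isolated points. The closures of the two components of $\hat T\setminus T$ are the \emph{collars}.

\begin{lemma}\label{lem:collar}
There is $\delta>0$ with the following property. If $|\hat T|<\delta$ and both collars $L$ satisfy $m(L)\ge2^{3d}e^{3V}m(T)$, then $\int\psi\,d\mu<0$.
\end{lemma}

\begin{proof}
A \emph{pull-back of order $n\ge0$} is a component of $f^{-n}\hat T$. By \eqref{eq:shrink} we can choose $\delta$ so that every pull-back meeting $K$ is disjoint from $U$ and contains no turning point outside $K$. The endpoints of the image of a closed interval are images of endpoints or of turning points. Hence:
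\begin{itemize}
\item[($\dagger$)] if a closed interval $A$ has its endpoints in $K$ and lies in a pull-back of order $n$, then $f^jA$ has its endpoints in $K$ for all $j\le n$, and so $f^nA\subset T$.
\end{itemize}
We prove the following two statements by induction on $n$.
\begin{itemize}
\item[(A$_n$)] A pull-back of order $n$ that meets $K_0$ is disjoint from $K\setminus K_0$.
\item[(B$_n$)] If $x\in K_0$ first returns to $K_0$ at time $n$, then $\psi_n(x)<0$.
\end{itemize}
Statement (A$_0$) is trivial. Let $n\ge1$ and assume (A$_j$) for all $j<n$.

{\bf Proof of (B$_n$):}
For $0\le j\le n$, let $W_j$ be the pull-back of order $n-j$ containing $x_j:=f^jx$. For $0<j<n$ we have $x_j\in K\setminus K_0$, so $W_j\cap K_0=\emptyset$ by (A$_{n-j}$). If $0<i<j\le n$, then $f^{n-j}$ maps $W_i\cap W_j\cap K$ into $W_{i+n-j}\cap K_0=\emptyset$. Thus for $1\le j\le n$, the interval $W_j$ contains $x_j$ and none of the other points $x_1,\dots,x_n$. It follows that no point lies in three of $W_1,\dots,W_n$, so no point lies in more than three of $W_0,\dots,W_{n-1}$. Consequently the oscillations of $\psi$ on $\overline{W_0},\dots,\overline{W_{n-1}}$ add up to at most $3V$, and $W_0,\dots,W_{n-1}$ contain at most $3d$ turning points, counted with repetition. By \eqref{eq:up} and \eqref{eq:low},
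\begin{align}
m(f^nA)&\le e^{3V-\psi_n(x)}m(A)&&\text{for }A\subset\overline{W_0},\label{eq:chainup}\\
m(f^nA)&\ge2^{-3d}e^{-3V-\psi_n(x)}m(A)&&\text{for }A\subset W_0.\label{eq:chainlow}
\end{align}
If $T\subset W_0$, then $f^nT\subset T$ by ($\dagger$), contradicting exactness. So $W_0$ has an endpoint $y\in T\setminus W_0$, and $f^ny\in\partial\hat T$. The interval $A=\seg{x,y}$ lies in $T$, and $f^nA$ contains a collar. Now \eqref{eq:chainup} gives $\psi_n(x)\le-3d\log2<0$.

{\bf Proof of (A$_n$):}
Suppose that a pull-back of order $n$ contains $x\in K_0$ and $x'\in K\setminus K_0$. Then $A:=\seg{x,x'}$ contains a collar. Let $r\le n$ be the first return time of $x$ to $K_0$.

If $r<n$, then $f^rA$ lies in a pull-back of order $n-r$ that meets $K_0$. By ($\dagger$) and (A$_{n-r}$), its endpoints are in $K_0$, so $f^rA\subset T$. Hence $A$ lies in a pull-back of order $r$, contradicting (A$_r$).

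So $r=n$, and ($\dagger$), \eqref{eq:chainlow} and (B$_n$) give
\[
m(T)\ge m(f^nA)>2^{-3d}e^{-3V}m(A)\ge m(T),
\]
which is absurd. This completes the induction.

Finally, $\mu(K_0)>0$ and $\mu$ is ergodic. If $r(x)$ denotes the first return time to $K_0$, then $\int\psi\,d\mu=\int_{K_0}\psi_{r(x)}(x)\,d\mu(x)<0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:negative}}

Assume that $\int\psi\,d\mu\ge0$, and take $M$ and $Y_k$ from Lemma~\ref{lem:random}. We reach a contradiction in each of two cases.

\medskip
{\bf Case 1: $K$ accumulates on no turning point from both sides.}
Then $K\ne I$. There is $\eps>0$ such that no turning point lies strictly between two points of $K$ at distance less than $\eps$. If $x,y\in K$ and $|f^nx-f^ny|<\eps$ for all $n\ge0$, then $f^n\seg{x,y}=\seg{f^nx,f^ny}$ for all $n$, and $x=y$ by exactness. So $f:K\to K$ is positively expansive. An infinite compact metric space carries no positively expansive homeomorphism, by a theorem of Schwartzman, see \cite{CK}. Hence there are $a<b$ in $K$ with $fa=fb$.

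Let $G\subset[a,b]$ be the closure of a component of $I\setminus K$. Choose $a_k,b_k\in Y_k$ with $a_k\to a$ and $b_k\to b$. For large $k$, the gap of $Y_k$ containing $G$ lies in $[a_k,b_k]$. Replacing that edge by $\{a_k,b_k\}$ gives a tree, so by Lemma~\ref{lem:tree},
\[
M\ge\Gamma(Y_k)\ge\frac{m(fG)}{m\seg{fa_k,fb_k}}.
\]
The denominator tends to $0$ by Lemma~\ref{lem:adapted}, a contradiction.

\medskip
{\bf Case 2: $K$ accumulates on a turning point $c$ from both sides.}
Let $J$ be a small closed interval with $c$ in its interior, containing no other turning point, whose two endpoints have the same image. If $K\ne I$, we also ask that $J\cap U=\emptyset$ and that $|J|<\delta$, with $\delta$ from Lemma~\ref{lem:collar}. For $x\in J$ put $\rho(x):=m\seg{fx,fc}$. This is a strictly increasing function of $|fx-fc|$.

Let $k$ be large, and list $Y_k\cap J$ as $y_1,\dots,y_n$ with $\rho(y_1)>\dots>\rho(y_n)>0$. Call $i<n$ a \emph{switch} if $y_i$ and $y_{i+1}$ lie on opposite sides of $c$. Let $i_1<\dots<i_s$ be the switches, and put
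\[
r_j:=\rho(y_{i_j+1}),\qquad e_j:=\rho(y_{i_j})-r_j,\qquad\theta_j:=\frac{r_j-r_{j+1}}{e_j},
\]
for $1\le j\le s$, where $r_{s+1}:=0$.

We apply Lemma~\ref{lem:tree}, deleting the $n-1$ gaps of $Y_k\cap J$ and adding the edges $\{y_i,y_{i+1}\}$. Assign to each $i<n$ the gap that starts at $y_i$ and points towards $c$. This is a bijection onto the deleted gaps. There are three possibilities.
\begin{itemize}
\item If $i$ is not a switch, its gap is $\seg{y_i,y_{i+1}}$, with image $\seg{fy_i,fy_{i+1}}$.
\item If $i=i_j$ with $j<s$, its gap ends at $y_{i_{j+1}+1}$, and the image has $m$-length $\rho(y_{i_j})-r_{j+1}=(1+\theta_j)e_j$.
\item If $i=i_s$, its gap contains $c$, and the image has $m$-length $\rho(y_{i_s})=(1+\theta_s)e_s$.
\end{itemize}
Since $m\seg{fy_{i_j},fy_{i_j+1}}=e_j$, the lemma gives $\prod_j(1+\theta_j)\le M$. Next, $e_{j+1}\le r_j-r_{j+1}=\theta_je_j$, and therefore
\[
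r_j=\sum_{l\ge j}\theta_le_l\le\theta_je_j\big(1+\theta_{j+1}+\theta_{j+1}\theta_{j+2}+\cdots\big)\le M\theta_je_j.
\]
As $\sum_j\theta_j\le M$, we conclude that
\begin{equation}\label{eq:switch}
\sum_{j=1}^s\frac{r_j}{e_j}\le M^2.
\end{equation}

Given $N$, choose points $w_0,\dots,w_N,w$ of $K\setminus\{c\}$ in the interior of $J$, lying alternately on the two sides of $c$, with strictly decreasing values of $\rho$. For large $k$, the set $Y_k$ has points near $w_0,\dots,w_N$ whose images are in the same order. So there are at least $N$ switches with $r_j>\rho(w)$. By \eqref{eq:switch}, one of them gives consecutive points $a_k=y_{i_j}$ and $b_k=y_{i_j+1}$ of the list with
\begin{equation}\label{eq:ratio}
\rho(a_k)-\rho(b_k)\ge\frac N{M^2}\,\rho(b_k),\qquad\rho(b_k)\ge\rho(w)>0.
\end{equation}

If $K=I$, we can use the same $w$ for all $N$. Then \eqref{eq:ratio} contradicts $\rho\le1$ when $N$ is large.

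If $K\ne I$, pass to a subsequence along which $a_k\to a$ and $b_k\to b$. By Lemma~\ref{lem:adapted}, $\rho$ is continuous on $K\cap J$, so \eqref{eq:ratio} holds for $a$ and $b$. No $x\in K\cap J$ has $\rho(b)<\rho(x)<\rho(a)$, since points of $Y_k$ near $x$ would come between $a_k$ and $b_k$ in the list. Put
\[
\hat T:=\{x\in J:\rho(x)<\rho(a)\},\qquad T':=\{x\in J:\rho(x)\le\rho(b)\}.
\]
Then $K\cap\hat T=K\cap T'$ is compact and contains $c$, and its convex hull $T$ lies in $T'$. The image of each collar $L$ contains $\seg{fa,fb}$, while $fT'=\seg{fb,fc}$. By \eqref{eq:up} and \eqref{eq:low},
\[
m(L)\ge e^{-\|\psi\|_\infty}\big(\rho(a)-\rho(b)\big),\qquad m(T)\le2e^{\|\psi\|_\infty}\rho(b).
\]
If $N$ was chosen large enough, Lemma~\ref{lem:collar} applies and gives $\int\psi\,d\mu<0$. This contradiction proves Proposition~\ref{prop:negative}, and with it Theorem~\ref{thm:nonatomic}. \qed

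\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
An ergodic measure with an atom is carried by a periodic orbit and has zero entropy. It therefore violates the inequality in \eqref{eq:hyp} exactly when it is an equilibrium state. By Theorem~\ref{thm:nonatomic}, $\phi$ is hyperbolic if and only if (i) fails. In that case $\tilde\phi:=\frac1n\phi_n$ satisfies $\sup\tilde\phi<P(\tilde\phi)$ for some $n$. This potential is continuous, lies in $BV$ and has the same equilibrium states as $\phi$, so uniqueness follows from \cite{DKU}.
\end{proof}

\section{Tail Estimates for Hyperbolic Potentials}\label{sec:tail}

An \emph{inducing scheme} $(X,F,\tau)$ is given by an interval $X$ and disjoint subintervals $X_i$, on each of which $\tau$ equals a constant $\tau_i\ge1$ and $F=f^{\tau_i}$ is a homeomorphism onto $X$. Following \cite{BT}, a measure $\mu$ is \emph{compatible} with the scheme if $\mu(X)>0$, all iterates of $F$ are defined $\mu$-almost everywhere on $X$, and $\mu$ has a \emph{lift}. A lift is an $F$-invariant probability $\mu_F$ with $\int\tau\,d\mu_F<\infty$ such that $\mu$ is proportional to $\sum_i\sum_{k<\tau_i}f^k_*(\mu_F|_{X_i})$.

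We use the type of scheme introduced in \cite{Br}. The estimate needs no distortion control for the induced potential.

\begin{proposition}\label{prop:tail}
Let $f\in\G$ and let $\phi$ be H\"older and hyperbolic. Then $\mu:=\mu_\phi$ is compatible with an inducing scheme for which $\mu_F(\tau>n)$ decreases exponentially.
\end{proposition}

\begin{proof}
Subtracting a constant, assume that $P(\phi)=0$. For $Z\in\P_k$ put $w(Z):=\sup_Ze^{\phi_k}$. By Theorem~\ref{thm:LR1}, hyperbolicity and \eqref{eq:laps}, there are $C\ge1$, $\gamma>0$ and, for each $\eta>0$, a constant $C_\eta\ge1$ such that
\begin{equation}\label{eq:weights}
\mu(Z)\le Cw(Z),\qquad w(Z)\le Ce^{-\gamma k},\qquad\sum_{Z\in\P_k}w(Z)\le C_\eta e^{\eta k}.
\end{equation}
Call $Z\in\P_k$ a \emph{boundary lap} if it contains an endpoint of an element of $\P_1$. There are at most $2\#\P_1$ boundary laps of each order.

Given an open interval $X$, a \emph{branch of order $k$} is an open interval that $f^k$ maps homeomorphically onto $X$. We need the following observation.
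\begin{itemize}
\item[($\ddagger$)] If $fy$ lies in a branch $W$ of order $k-1$, but $y$ lies in no branch of order $k$, then $y$ lies in a boundary lap of order $k$.
\end{itemize}
Indeed, if $y\in Z\in\P_1$, then $W\not\subset fZ$. So $fc\in W$ for an endpoint $c$ of $Z$, and $f^k$ is monotone on $\seg{c,y}$.

{\bf The inducing scheme:}
Let $\tilde\mu$ be the natural extension of $\mu$, defined on backward orbits $(x_0,x_{-1},\dots)$. Let $B(X)$ be the set of backward orbits for which $x_{-k}$ lies in a branch of order $k$ for every $k\ge0$. By \eqref{eq:weights} and the Borel--Cantelli lemma, almost surely $x_{-k}$ lies in a boundary lap of order $k$ for only finitely many $k$. Also, almost surely no $x_{-k}$ is an endpoint of a lap. By ($\ddagger$), almost every backward orbit belongs to $B(X)$ for all small enough $X\ni x_0$.

Let $z$ be a fixed point. Its iterated preimages are dense. So among the countably many intervals bounded by consecutive points of a set $f^{-N}(z)$, there is an $X$ with $b:=\tilde\mu(B(X))>0$. No branch meets $f^{-N}(z)$, so a branch that meets $X$ is contained in $X$. Consequently, if two branches meet, the one of higher order is contained in the other.

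For $x\in I$, let $\tau(x)\le\infty$ be the least $k\ge1$ such that $x$ lies in a branch of order $k$. The maximal branches of positive order in $X$ form an inducing scheme with inducing time $\tau$. A backward orbit in $B(X)$ returns to $B(X)$ at time $k$ if and only if $x_0$ lies in a branch of order $k$. So its first return time is $\tau(x_0)$. Since $\tilde\mu$ is ergodic, Kac's formula shows that the projection $\mu_F$ of $b^{-1}\tilde\mu|_{B(X)}$ to the coordinate $x_0$ is a lift of $\mu$. Moreover $\mu_F\le b^{-1}\mu$. It remains to show that $\mu(\tau>n)$ decreases exponentially; this also implies that all iterates of $F$ are defined $\mu$-almost everywhere on $X$.

{\bf The tail:}
Let $R$ be a large integer, to be fixed below. The union $O_R$ of the branches of order $R$ is open, and $\mu(O_R)\ge b$. Choose a Lipschitz function $g$ with $0\le g\le1_{O_R}$ and $\int g\,d\mu>b/2$.

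Let $n\ge R$ and $n':=n+R$. A \emph{shadow} of $x$ is an interval of integers $[i,i+k)\subset[0,n')$ with $k\ge R$ such that $f^ix$ lies in a boundary lap of order $k$. Suppose that $\tau(x)>n'$ and that $f^jx\in O_R$ for some $j<n$. Take the largest $i<j$ for which $f^ix$ lies in no branch of order $j+R-i$. By ($\ddagger$), $[i,j+R)$ is a shadow, and it contains $j$. Hence
\[
\{\tau>n'\}\subset\{g_n\le bn/2\}\cup E_n,
\]
where $E_n$ is the set of points whose shadows cover at least $bn/2$ integers.

From any finite family of intervals one can select disjoint ones covering at least half of the union. So a point of $E_n$ has $q\le n'/R$ disjoint shadows of total length at least $bn/4\ge bn'/8$. Up to finitely many points, the set where these shadows have prescribed positions is a union of laps of order $n'$. Cut the itineraries of these laps at the ends of the shadows. As $w$ is submultiplicative, \eqref{eq:weights} gives
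\[
\mu(E_n)\le C\sum_{q\le n'/R}\binom{n'}{q}^2(2C\#\P_1)^q\,C_\eta^{q+1}\,e^{\eta n'-\gamma bn'/8}.
\]
Take $\eta=\gamma b/16$, and then $R$ so large that this is exponentially small in $n$.

For $s>0$, Markov's inequality, \eqref{eq:weights} and \eqref{eq:laps} give
\[
\mu(g_n\le bn/2)\le e^{sbn/2}\int e^{-sg_n}\,d\mu\le e^{n(sb/2+P(\phi-sg))+o(n)}.
\]
The function $s\mapsto P(\phi-sg)$ vanishes at $0$ and is differentiable there, by Theorem~\ref{thm:LR1}. It is bounded below by $-s\int g\,d\mu$ for all real $s$, so its derivative at $0$ is $-\int g\,d\mu<-b/2$. A small $s>0$ therefore gives an exponentially small bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to treat periodic orbits. That a repelling orbit carries no equilibrium state of a H\"older potential is known in closely related settings \cite{IR,HLi}. The length $m$ and the potential $\psi$ of Lemma~\ref{lem:length} give a short proof.

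\begin{lemma}\label{lem:periodic}
Let $f$ and $\phi$ be as in Theorem~\ref{thm:main}. If $f^qz=z$, then $\psi_q(z)<0$.
\end{lemma}

\begin{proof}
Doubling $q$ if necessary, assume that $Df^q(z)>1$. Choose $a_0\ne z$ so that $Df^q\ge\theta>1$ on $\seg{z,a_0}$. Define $a_{n+1}\in\seg{z,a_n}$ by $f^qa_{n+1}=a_n$, and put $B_n:=\seg{a_{n+1},a_n}$. Then $f^{nq}B_n=B_0$, and for $j<nq$ the interval $f^jB_n$ is within distance $O(\theta^{j/q-n})$ of $f^jz$. By H\"older continuity and \eqref{eq:up},
\[
0<m(B_0)\le Ce^{-n\psi_q(z)}m(B_n),
\]
with $C$ independent of $n$. The $B_n$ have disjoint interiors, so $m(B_n)\to0$. Hence $\psi_q(z)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:negative} and Lemma~\ref{lem:periodic}, every ergodic $\mu$ satisfies $\int\phi\,d\mu<p\le P(\phi)$. So $\phi$ is hyperbolic. The rest of (a) is Theorem~\ref{thm:LR1}, and (b) is Proposition~\ref{prop:tail}. For each $t_0\in\R$, the potential $\phi+t_0\chi$ is again H\"older and in $BV$, hence hyperbolic. Theorem~\ref{thm:LR1} gives analyticity near $t_0$, which proves (c).
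\end{proof}

\section{Necessity of the Condition $\phi\in BV$}\label{sec:examples}

\subsection{Sets with Polynomial Growth of Derivatives}

We first give a general criterion for freezing. Symbolic potentials that freeze on the Fibonacci subshift were found by Bruin and Leplaideur \cite{BL}, and our decomposition of orbits is in the spirit of their analysis of `accidents'.

\begin{proposition}\label{prop:freeze}
Let $f:I\to I$ be $C^2$, and let $K$ be a non-empty compact set with $f(K)\subset K$. Suppose that there are $A,\kappa\ge1$ such that $|Df^n|\le An^\kappa$ on $K$ for all $n\ge1$. If $0<\alpha<1/(2\kappa+1)$, then $P(-t\dist(\cdot,K)^\alpha)=0$ for all large $t$.
\end{proposition}

\begin{proof}
We may assume that $A\ge\sup|Df|$. Let $N(x)\in[1,\infty]$ be the supremum of the integers $n$ such that
\[
|Df^{b-a}(f^ax)|\le eA(b-a)^\kappa\quad\text{for all }0\le a<b\le n.
\]
Note that $j+N(f^jx)$ is non-decreasing in $j$.

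{\bf Distance to $K$:}
Fix $n$ and $y\in K$, and put $M:=An^\kappa$ and $\delta:=1/(nM)$. For $0\le a<b\le n$, let $M':=A(b-a)^\kappa$. Expanding the product below, and bounding each run of consecutive derivatives by $M'$, we get
\[
\prod_{j=a}^{b-1}\big(|Df(f^jy)|+\delta\big)\le M'(1+\delta M')^{b-a}\le eM'.
\]
Let $L\ge1$ be a Lipschitz constant for $Df$, and suppose that $|x-y|\le\delta/(eLM)$. By induction and the mean value theorem, $|f^jx-f^jy|\le eM|x-y|\le\delta/L$ for $j\le n$. The same product then shows that $N(x)\ge n$. Since $\delta/(eLM)$ is a constant multiple of $n^{-2\kappa-1}$, there is $c>0$ with
\begin{equation}\label{eq:dist}
\dist(x,K)^\alpha\ge cN(x)^{-\beta},\qquad\beta:=\alpha(2\kappa+1)<1.
\end{equation}

{\bf Lyapunov exponents:}
Let $\nu$ be ergodic with $\lambda(\nu):=\int\log|Df|\,d\nu>0$, and let $x$ be $\nu$-typical. Then $N$ is finite along the orbit of $x$. Put $j_0:=0$, $N_i:=N(f^{j_i}x)$ and $j_{i+1}:=j_i+N_i$. For every $r$,
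\begin{equation}\label{eq:blocks}
\log|Df^{j_r}(x)|\le\sum_{i<r}\log(eAN_i^\kappa)\le C_1\sum_{i<r}N_i^{1-\beta}.
\end{equation}
Here and below the constants do not depend on $\nu$ or $x$. Call $i$ \emph{good} if $N_{i+1}\le2N_i$. There are infinitely many good indices, since otherwise $N_i\to\infty$ and \eqref{eq:blocks} gives $\lambda(\nu)\le0$.

If $i$ is good and $j_i\le j<j_{i+1}$, then $N(f^jx)\le j_{i+2}-j\le3N_i$. By \eqref{eq:dist},
\[
\sum_{j=j_i}^{j_{i+1}-1}\dist(f^jx,K)^\alpha\ge c\,3^{-\beta}N_i^{1-\beta}.
\]
Along a run of indices that are not good, $N_i$ more than doubles at each step. So the sum of $N_i^{1-\beta}$ over the run is at most a constant times the term of the good index that follows it. Hence, whenever $r-1$ is good,
\[
\log|Df^{j_r}(x)|\le t_0\sum_{j<j_r}\dist(f^jx,K)^\alpha
\]
for a constant $t_0$. Dividing by $j_r$ gives $\lambda(\nu)\le t_0\int\dist(\cdot,K)^\alpha\,d\nu$.

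By Ruelle's inequality $h_\nu(f)\le\max\{\lambda(\nu),0\}$, see \cite{Ru}, every ergodic $\nu$ satisfies $h_\nu(f)\le t_0\int\dist(\cdot,K)^\alpha\,d\nu$. So the pressure is at most $0$ for $t\ge t_0$. An invariant measure on $K$ shows that it is at least $0$.
\end{proof}

\subsection{Fibonacci Maps}

Let $f(x)=|x|^\ell+c_1$ with $\ell>2$, and write $c_i:=f^i(0)$. Let $S_0=1$, $S_1=2$ and $S_{n+1}=S_n+S_{n-1}$. The map is a \emph{Fibonacci map} if its cutting times are the $S_n$. Put $d_n:=|c_{S_n}|$. We use the following combinatorial facts, valid for all large $n$, with $f$ regarded as a map of $\R$. See \cite{LM} and \cite[Propositions 2.1 and 2.2 of the preprint]{BKNS}.
\begin{itemize}
\item[(F1)] We have $d_{n+1}<d_n$, and $|c_i|\ge d_n$ for $0<i<S_{n+1}$. The points $c_{S_n}$ and $c_{S_{n+2}}$ lie on opposite sides of $0$.
\item[(F2)] The map $g_n:=f^{S_n-1}$ sends an open interval $T_n\ni c_1$ diffeomorphically onto the interval between $c_{S_{n-4}}$ and $c_{S_{n-2}}$. The interval $T_n$ contains $f(c_{S_{n+1}})$ but not $f(c_{S_n})$.
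\end{itemize}
In particular, $g_n$ maps $Q_n:=f[-d_{n+1},d_{n+1}]\subset T_n$ onto $\seg{c_{S_n},c_{S_{n+2}}}$, so
\begin{equation}\label{eq:into}
f^{S_n}[-d_{n+1},d_{n+1}]\subset[-d_n,d_n].
\end{equation}

The next lemma expresses the known bounded geometry for $\ell>2$, cf.\ \cite{KN,BKNS}. We include a proof, by the cross-ratio method of those papers.

\begin{lemma}\label{lem:geometry}
There are $B$ and $n_0$ such that $|Df^{S_n}|\le B$ on $[-d_{n+1},d_{n+1}]$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
We first bound $\eps_n:=d_n/d_{n+2}-1$ from below. Let $j:=[c_1,f(c_{S_{n+2}})]$, let $l$ and $r$ be the left and right components of $T_n\setminus j$, and let $L,J,R$ be the images of $l,j,r$ under $g_n$. By (F2), $|j|=d_{n+2}^\ell$ and $|r|\le d_n^\ell-d_{n+2}^\ell$.

The endpoints of $J$ are $c_{S_n}$ and $c_{S_n+S_{n+2}}$. The latter lies strictly between $c_{S_n}$ and $c_{S_{n+2}}$, and has modulus at least $d_{n+2}$ by (F1). So it is on the same side of $0$ as $c_{S_n}$. It follows that
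\[
|J|\le d_n-d_{n+2}\le\eps_nd_n,\qquad|L|=d_{n-4}-d_n\ge\eps_{n-2}d_n,\qquad|R|\ge d_{n-2}\ge|J|.
\]
Since $f$ has negative Schwarzian derivative, $g_n$ expands cross-ratios. Thus
\[
\frac1{(1+\eps_n)^\ell-1}\le\frac{|j|}{|r|}\le\frac{|T_n||j|}{|l||r|}\le\frac{|g_nT_n||J|}{|L||R|}\le1+\frac{2|J|}{|L|}\le1+\frac{2\eps_n}{\eps_{n-2}}.
\]
So either $(1+\eps_n)^\ell>4/3$ or $\eps_n\ge\eps_{n-2}$. Therefore $\liminf_n\eps_n>0$.

The Koebe principle \cite[Chapter IV]{MS} now gives
\begin{equation}\label{eq:koebe}
|Dg_n|\asymp d_n/d_{n+1}^\ell\quad\text{on }Q_n,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below independently of $n$. We have $g_{n+1}=g_{n-1}\circ f\circ g_n$ and $f(c_{S_n})\in Q_{n-1}$. Differentiating at $c_1$,
\[
\frac{d_{n+1}}{d_{n+2}^\ell}\asymp\frac{d_{n-1}}{d_n^\ell}\cdot d_n^{\ell-1}\cdot\frac{d_n}{d_{n+1}^\ell}.
\]
For $\sigma_n:=d_n/d_{n+1}$, this gives $\sigma_{n+1}^\ell\le C\sigma_n\sigma_{n-1}$. As $\ell>2$, we can choose $\Lambda$ larger than two initial terms and with $\Lambda^{\ell-2}\ge C$. By induction $\sigma_n\le\Lambda$ for all later $n$. By \eqref{eq:koebe}, on $[-d_{n+1},d_{n+1}]$ we have $|Df^{S_n}|\le C'd_{n+1}^{\ell-1}d_n/d_{n+1}^\ell\le C'\Lambda$.
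\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
The map is $C^2$ and non-renormalisable, it has negative Schwarzian derivative, and its critical point is recurrent and not periodic. By Singer's theorem and the absence of wandering intervals \cite{MS}, all its periodic points are hyperbolically repelling and it is mixing on its core. So $f\in\H$.

We verify the hypothesis of Proposition~\ref{prop:freeze}. By continuity, it suffices to bound $|Df^N(c_a)|$ by a polynomial in $N$, uniformly in $a\ge1$. Write $a$ in the unique way as a sum of distinct, non-consecutive numbers $S_n$, and let $v(a)$ be the least index used. Adding the terms in decreasing order and applying \eqref{eq:into}, we find that $|c_a|\le d_{v(a)}$ whenever $v(a)\ge n_0$.

Put $S_{-1}:=1$, and call $a\to a+S_n$ a \emph{step} if $-1\le n<v(a)$. By Lemma~\ref{lem:geometry}, after enlarging $B$ to cover the indices $n<n_0$, every step satisfies $|Df^{S_n}(c_a)|\le B$.

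We can go from $a$ to $a+N$ in $O(1+\log N)$ steps. First repeat the step $a'\to a'+S_{v(a')-1}$, starting at $a$, for as long as this does not pass $a+N$. Each such step strictly increases $v$, because $S_v+S_{v-1}=S_{v+1}$, so there are $O(1+\log N)$ of them. The remaining distance is less than $S_{v(a')-1}$, so its expansion uses only indices at most $v(a')-2$. Adding its terms in decreasing order takes $O(1+\log N)$ further steps. Hence $|Df^N(c_a)|\le AN^\kappa$ for some $A$ and $\kappa$.

By Proposition~\ref{prop:freeze}, the pressure vanishes for large $t$. It equals $\htop(f)>0$ at $t=0$, so it is not analytic on $\R$. An ergodic measure on $K$ violates \eqref{eq:hyp}.
\end{proof}

\begin{remark}
By \eqref{eq:koebe}, $|Df^{S_n}(c_1)|\asymp\sigma_n^\ell$ is bounded, so \eqref{eq:growth} fails for every $\ell>2$. This corrects a comment in \cite[\S1.1]{LR2}, where \eqref{eq:growth} is attributed to \cite{KN} for $\ell$ slightly above $2$. What \cite{KN} proves in that range is the existence of an absolutely continuous invariant probability.
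\end{remark}

\subsection{H\"older Exponents Close to One}

The last example imitates the Manneville--Pomeau map, with the neutral fixed point replaced by two copies of the minimal set of a Denjoy counterexample, cf.\ \cite[Chapter I]{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:denjoy}]
Fix an irrational $\omega\in(0,1)$. For $n\ge0$, let $p_n$ be the fractional part of $-(n+1)\omega$, and let $a_n$ be proportional to $(n+1)^{-1/\alpha}$ with $\sum_na_n=1$. Put
\[
s_n:=\sum_{p_k<p_n}a_k,\qquad G_n:=(s_n,s_n+a_n),\qquad z:=\sum_{p_k<\omega}a_k.
\]
Then $K:=[0,1]\setminus\bigcup_nG_n$ is a Cantor set of Lebesgue measure zero. Define $g$ on the two components of $[0,1]\setminus G_0$ by $g(0)=z$, $g(s_0+a_0)=0$, $Dg=1$ on $K$, and
\[
Dg(s_n+a_nu)=1+6\Big(\frac{a_{n-1}}{a_n}-1\Big)u(1-u)\qquad(0<u<1,\ n\ge1).
\]
As $a_{n-1}/a_n-1=O(a_n^\alpha)$, the function $Dg$ is $\alpha$-H\"older. The two components are mapped onto $[z,1]$ and $[0,z]$, and $g(G_n)=G_{n-1}$ for $n\ge1$. Thus $g(K)\subset K$, and collapsing the gaps semiconjugates $g|_K$ to the rotation by $\omega$. In particular $K$ contains no periodic point.

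Make a second copy by setting $g(x+2):=g(x)+2$. Then extend $g$ continuously to $[-1,4]$ as follows. It fixes $-1$ and $4$, and increases on $[-1,0]$, $[1,2]$ and $[3,4]$. On each of $G_0$ and $G_0+2$, it rises to $4$, falls to $-1$ and rises again. On each of these five intervals the total variation of $g$ exceeds the length of the interval. So we can arrange that $|Dg|$ is $\alpha$-H\"older on $[-1,4]$, is constant near $-1$, near $4$ and near each of the four turning points, and is greater than $1$ outside $K\cup(K+2)$.

All laps of $g$ are mapped onto $[-1,4]$. An interval of length at least $\eps$ on which $g$ is monotone gains a definite amount of length, depending only on $\eps$. So the preimages of the turning points are dense, and $g$ is exact. Every periodic orbit avoids $K\cup(K+2)$ and the turning points, so it is hyperbolically repelling.

Let $\phi:=-\log|Dg|$. By the mean value theorem, $\inf_Ze^{\phi_n}\le|Z|/5$ for each lap $Z$ of order $n$. So $P(\phi)\le0$ by \eqref{eq:laps}. As $\phi$ vanishes on $K\cup(K+2)$, every invariant measure on $K$ or on $K+2$ is a non-atomic equilibrium state of zero entropy.

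To remove the corners, put $h(x):=-\cos(\pi(x+1)/5)$ and $f:=h\circ g\circ h^{-1}$ on $[-1,1]$. The only points that $g$ maps to $\{-1,4\}$ are the endpoints and the turning points, and $|Dg|$ is constant near each of them. Hence $f$ is analytic near the corresponding points, with repelling fixed points at $\pm1$ and four quadratic critical points. Elsewhere $h$ is a local diffeomorphism at both $x$ and $g(x)$. So $f$ is $C^{1+\alpha}$ and belongs to $\G$. Since $\phi$ is constant near $-1$ and $4$, the potential $\phi\circ h^{-1}$ is $\alpha$-H\"older, and it has the required equilibrium states.
\end{proof}

\begin{thebibliography}{BKNS}

\bibitem[Br]{Br} H. Bruin, \emph{Induced maps, Markov extensions and invariant measures in one-dimensional dynamics}, Comm. Math. Phys. {\bf 168} (1995), 571--580.

\bibitem[BKNS]{BKNS} H. Bruin, G. Keller, T. Nowicki, S. van Strien, \emph{Wild Cantor attractors exist}, Ann. of Math. {\bf 143} (1996), 97--130. Preprint version: arXiv:math/9401225.

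\bibitem[BL]{BL} H. Bruin, R. Leplaideur, \emph{Renormalization, freezing phase transitions and Fibonacci quasicrystals}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015), 739--763.

\bibitem[BT]{BT} H. Bruin, M. Todd, \emph{Equilibrium states for interval maps: potentials with $\sup\phi-\inf\phi<\htop(f)$}, Comm. Math. Phys. {\bf 283} (2008), 579--611.

\bibitem[Bu]{Bu} J. Buzzi, \emph{Entropy of equilibrium measures of continuous piecewise monotonic maps}, Stoch. Dyn. {\bf 4} (2004).

\bibitem[CK]{CK} E. Coven, M. Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, IMS Lecture Notes Monogr. Ser. {\bf 48} (2006), 304--305.

\bibitem[DKU]{DKU} M. Denker, G. Keller, M. Urba\'nski, \emph{On the uniqueness of equilibrium states for piecewise monotone mappings}, Studia Math. {\bf 97} (1990), 27--36.

\bibitem[Ho]{Ho} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. {\bf 228} (1977), 223--241.

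\bibitem[HK]{HK} F. Hofbauer, G. Keller, \emph{Equilibrium states for piecewise monotonic transformations}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 23--43.

\bibitem[Hom]{Hom} A. J. Homburg, \emph{Piecewise smooth one dimensional maps with nowhere vanishing derivative}, arXiv:math/9605229.

\bibitem[IR]{IR} I. Inoquio-Renteria, J. Rivera-Letelier, \emph{A characterization of hyperbolic potentials of rational maps}, Bull. Braz. Math. Soc. {\bf 43} (2012), 99--127.

\bibitem[Ke]{Ke} G. Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete {\bf 69} (1985), 461--478.

\bibitem[KN]{KN} G. Keller, T. Nowicki, \emph{Fibonacci maps re(al)visited}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 99--120.

\bibitem[LiH]{HLi} H. Li, \emph{Equivalent characterizations of hyperbolic H\"older potential for interval maps}, arXiv:1307.1297.

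\bibitem[LR1]{LR1} H. Li, J. Rivera-Letelier, \emph{Equilibrium states of interval maps for hyperbolic potentials}, Nonlinearity {\bf 27} (2014), 1779--1804; arXiv:1210.6952.

\bibitem[LR2]{LR2} H. Li, J. Rivera-Letelier, \emph{Equilibrium states of weakly hyperbolic one-dimensional maps for H\"older potentials}, Comm. Math. Phys. {\bf 328} (2014), 397--419; arXiv:1210.0521.

\bibitem[LiK]{KLi} K. Li, \emph{Thermodynamic formalism for partially hyperbolic endomorphisms with critical set}, arXiv:2610.34068.

\bibitem[LM]{LM} M. Lyubich, J. Milnor, \emph{The Fibonacci unimodal map}, J. Amer. Math. Soc. {\bf 6} (1993), 425--457.

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one dimensional dynamics}, Comm. Math. Phys. {\bf 100} (1985), 495--524.

\bibitem[MT]{MT} M. Martens, C. Tresser, \emph{Forcing of periodic orbits for interval maps and renormalization of piecewise affine maps}, Proc. Amer. Math. Soc. {\bf 124} (1996), 2863--2870.

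\bibitem[MS]{MS} W. de Melo, S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Pa]{Pa} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. {\bf 122} (1966), 368--378.

\bibitem[Ru]{Ru} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. {\bf 9} (1978), 83--87.

\bibitem[Rt]{Rt} S. Ruette, \emph{Chaos on the interval}, University Lecture Series {\bf 67}, Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
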